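\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{A short proof of uniqueness for the Yang-Mills flow in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Hong that Struwe's weak solution of the Yang-Mills flow on a closed four-manifold is determined by its initial value $A_0\in W^{1,2}(M)$, whether or not $A_0$ is irreducible. No gauge is fixed. Following Charalambous and Gross, we estimate the $L^2$ distance between two solutions directly. We combine this estimate with the bound $\|F_{A(t)}\|_{L^\infty}=o(1/t)$, which we derive from the maximum principle.
\end{abstract}

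\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n$, and $E$ is a real vector bundle over $M$ whose structure group $G$ is a compact subgroup of $SO(l)$. We fix a smooth connection $D_{ref}$ and write any other connection as $D_A=D_{ref}+A$, where $A$ is a one-form with values in the adjoint bundle $Ad\,E$. Its curvature is denoted by $F_A$. The negative gradient flow of the Yang-Mills functional $\frac12\int_M|F_A|^2\,dv$ is
\begin{equation}\label{YMF}
\frac{\partial A}{\partial t}=-D_A^*F_A,\qquad A(0)=A_0 .
\end{equation}
A gauge transformation $S$ acts by $S^*(D_A)=S^{-1}\circ D_A\circ S$ and preserves the functional. For this reason \eqref{YMF} is only degenerate parabolic, and it is usually studied after fixing a gauge, such as the Coulomb gauge of Uhlenbeck \cite{U}.

The flow goes back to Atiyah and Bott \cite{AB}. Donaldson \cite{D} used it to construct Hermitian-Einstein connections, and R\aa de \cite{Ra} solved it for all time in dimensions two and three. In dimension four, solutions were constructed by Struwe \cite{St} and by Kozono, Maeda and Naito \cite{KMN}. Following \cite{St}, we call $A$ a \emph{weak solution} of \eqref{YMF} on $[0,T)$ if $A(0)=A_0$ and
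\begin{align}
&A\in C^0([0,T);L^2),\qquad \partial_tA\in L^2_{loc}([0,T);L^2),\label{W1}\\
&F_A\in C^0([0,T);L^2),\label{W2}\\
&\int_0^T\!\!\int_M\big(\langle\partial_tA,\phi\rangle+\langle F_A,D_A\phi\rangle\big)\,dv\,dt=0\label{W3}
\end{align}
for every smooth $Ad\,E$-valued one-form $\phi$ with compact support in $M\times(0,T)$.

For $n=4$ and $A_0\in W^{1,2}(M)$, Struwe \cite[Theorem 2.3]{St} obtained a weak solution on a maximal interval $[0,T)$ with two further properties (see also \cite[Section 1]{W}). First, if $T<\infty$, then there are $x_0\in M$ and $\varepsilon_0>0$ such that
\begin{equation}\label{conc}
\limsup_{t\to T}\int_{B_R(x_0)}|F_{A(t)}|^2\,dv\geq\varepsilon_0\quad\text{for all }R>0 .
\end{equation}
Second, $D_{A(t)}=S^*(D_{\hat A(t)})$, where $S$ is a gauge transformation of class $W^{1,2}$ and $\hat A$ is a smooth solution of the flow on $M\times(0,T)$. We need only the following local form of the second property.

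\medskip
\noindent\textbf{(R)} \emph{Every point of $M\times(0,T)$ has a neighbourhood $U\times I$ carrying a smooth solution $\hat A$ of the flow such that, for each $t\in I$, we have $D_{A(t)}=S^*(D_{\hat A(t)})$ on $U$ for some $S=S(t)\in W^{1,2}(U;G)$.}
\medskip

Struwe proved that his solution is unique under an irreducibility assumption, and the general case was left open. In higher dimensions uniqueness can fail, by examples of Gastel \cite{Ga}. For other classes of rough data, see Oh and Tataru \cite{OT} on $\mathbb R^4$, and Bringmann, Cao, Hairer and Zhao \cite[Lemma 5.9]{BCHZ} in dimension two.

Recently Chan and Hong \cite[Theorem 1.1]{CH} removed Struwe's irreducibility assumption (see also the earlier preprint \cite{Ho}). They construct time-dependent Coulomb gauges on the balls of a finite cover, with second-order estimates up to the boundary. They then compare two solutions ball by ball, while controlling the transition functions on the overlaps. Our purpose is to prove their theorem without any of these steps.

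\begin{thm}\label{main}
Let $n=4$ and $A_0\in W^{1,2}(M)$. Any two weak solutions of \eqref{YMF} on $[0,T)$ that have initial value $A_0$ and satisfy {\rm(R)} are equal. In particular, Struwe's weak solution and its maximal existence time are uniquely determined by $A_0$.
\end{thm}

We deduce Theorem \ref{main} from a criterion that holds in every dimension and makes no reference to gauges. The norms are those fixed in Section 2.

\begin{thm}\label{criterion}
Let $A_1$, $A_2$ be weak solutions of \eqref{YMF} on $[0,T)$ with the same initial value. Suppose that, for $k=1,2$, the function $t\mapsto\|F_{A_k(t)}\|_\infty$ is bounded on compact subsets of $(0,T)$ and
\begin{equation}\label{small}
\limsup_{t\to0}\,t\,\|F_{A_k(t)}\|_\infty<\tfrac18 .
\end{equation}
Then $A_1=A_2$ on $[0,T)$.
\end{thm}

The proof compares two rates. For $y(t)=\|A_2(t)-A_1(t)\|_2^2$, testing the equations with $A_2-A_1$ gives
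\begin{equation}\label{key}
y'\leq4\big(\|F_{A_1}\|_\infty+\|F_{A_2}\|_\infty\big)\,y .
\end{equation}
Under \eqref{small}, this makes $y(t)/t$ nonincreasing near $t=0$. On the other hand, \eqref{W1} forces $y(t)/t\to0$ as $t\to 0$. Hence $y=0$. In dimension four, \eqref{small} follows from the continuity of the curvature in $L^2$.

The main ideas have precedents. An inequality of the form \eqref{key} was used by Charalambous and Gross \cite{CG} to prove uniqueness in dimension three, with a coefficient that is integrable in time. The closest earlier work is that of Gross \cite{Gr} on critical data in dimension three. There the coefficient need not be integrable, and it is played off against the rate at which $y$ vanishes. For ordinary differential equations this device is Nagumo's criterion \cite{N}. The uniqueness results of \cite{CG,Gr} concern solutions that lie in $W^{1,2}$ for $t>0$, whereas \eqref{W1} only places $A(t)$ in $L^2$. What we add is that \eqref{key} remains true for such connections, and that Struwe's solutions have exactly the two rates required. Our curvature bound is a variant of the usual $\varepsilon$-regularity estimate (cf. \cite{W}). We prove it in full, using a property of the heat semigroup familiar from Brezis and Cazenave \cite{BC}.

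Section 2 contains notation, two classical facts and an approximation lemma. Theorem \ref{criterion} is proved in Section 3, and Theorem \ref{main} in Section 4.

\medskip
\noindent\textbf{AI Disclosure:} This paper was written by an AI system. Its proofs have not been formally verified.

\section{Preliminary results}

On the Lie algebra $\mathfrak g\subset\mathfrak{so}(l)$ of $G$ we use the inner product $\langle X,Y\rangle=\operatorname{tr}(XY^T)$. If $\{e^i\}$ is an orthonormal coframe, the forms $e^i\wedge e^j$ with $i<j$ are orthonormal. We write $\|\cdot\|_p$ for the norm of $L^p(M)$, and $(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,dv$. For a one-form $a=\sum_i a_ie^i$ we have $a\wedge a=\sum_{i<j}[a_i,a_j]\,e^i\wedge e^j$. Since $|[X,Y]|\leq2|X||Y|$, this gives
\begin{equation}\label{wedge}
|a\wedge a|\leq2|a|^2 .
\end{equation}

For $Ad\,E$-valued one-forms $A,a\in L^2$, the expressions
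\[
F_A=F_{ref}+D_{ref}A+A\wedge A,\qquad D_Aa=D_{ref}a+A\wedge a+a\wedge A
\]
are well-defined distributions, because the products lie in $L^1$. If $A_1,A_2\in L^2$ and $a=A_2-A_1$, expanding these expressions gives
\begin{equation}\label{diff}
D_{A_1}a=F_{A_2}-F_{A_1}-a\wedge a,\qquad D_{A_2}a=F_{A_2}-F_{A_1}+a\wedge a .
\end{equation}

We use two classical facts. The first concerns the heat semigroup $P_s=e^{s\Delta}$ on functions (see, e.g., \cite[Chapter VI]{Ch}). There is a constant $C_1=C_1(M,g)$ such that
\begin{equation}\label{heat}
\|P_sf\|_\infty\leq\|f\|_\infty,\qquad \|P_sf\|_\infty\leq C_1s^{-n/2}\|f\|_1\qquad(0<s\leq1).
\end{equation}
Moreover, if $u$ is smooth on $M\times[t,t+s]$ and $(\partial_t-\Delta)u\leq Ku$ there for a constant $K$, the maximum principle gives
\begin{equation}\label{mp}
u(t+s)\leq e^{Ks}P_s\big(u(t)\big).
\end{equation}

The second is the Bochner inequality (see, e.g., \cite{St,W}). Along a smooth solution of the flow, the Bianchi identity and the Weitzenb\"ock formula give
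\[
\partial_tF_A=-D_AD_A^*F_A=-\nabla_A^*\nabla_AF_A+F_A\#F_A+Rm\#F_A,
\]
where $\#$ denotes a bilinear contraction. Taking the inner product with $2F_A$ and discarding the term $-2|\nabla_AF_A|^2$, we get the pointwise inequality
\begin{equation}\label{bochner}
(\partial_t-\Delta)|F_A|^2\leq C_0\big(1+|F_A|\big)|F_A|^2,\qquad C_0=C_0(M,g)>0.
\end{equation}

The next lemma will allow us to use the difference of two weak solutions as a test form.

\begin{lem}\label{approx}
Let $A,a\in L^2$ be $Ad\,E$-valued one-forms with $D_Aa\in L^1$. Then there are smooth $Ad\,E$-valued one-forms $a_j$ such that $a_j\to a$ in $L^2$ and $D_Aa_j\to D_Aa$ in $L^1$.
\end{lem}

\begin{proof}
The hypotheses are preserved when $a$ is multiplied by a smooth function. By a partition of unity, we may therefore assume that $a$ has compact support in a chart on which $E$ is trivial and $D_A=d+B$ with $B\in L^2$. Then
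\[
da=D_Aa-B\wedge a-a\wedge B\in L^1 .
\]
Let $a_j$ be the standard mollifications of $a$ in this chart. Since $d$ commutes with convolution, $a_j\to a$ in $L^2$ and $da_j\to da$ in $L^1$. By the Cauchy-Schwarz inequality, $B\wedge a_j+a_j\wedge B\to B\wedge a+a\wedge B$ in $L^1$.
\end{proof}

\section{An $L^2$ identity and a uniqueness criterion}

In this section $A_1$, $A_2$ are as in Theorem \ref{criterion}. We set
\[
F_k=F_{A_k},\qquad a=A_2-A_1,\qquad y(t)=\|a(t)\|_2^2 .
\]
By \eqref{W1}, $y$ is locally absolutely continuous on $[0,T)$, and $y'=2(\partial_ta,a)$ almost everywhere.

\begin{lem}\label{identity}
For almost every $t\in(0,T)$,
\begin{equation}\label{id}
\tfrac12\,y'=-\|F_2-F_1\|_2^2-(F_1+F_2,\,a\wedge a).
\end{equation}
\end{lem}

\begin{proof}
In \eqref{W3} take $\phi=\chi(t)\psi(x)$, where $\chi\in C_0^\infty(0,T)$ and $\psi$ runs through a countable $C^1$-dense set of smooth one-forms. We find that, for almost every $t$,
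\begin{equation}\label{slice}
(\partial_tA_k,\psi)=-(F_k,D_{A_k}\psi)\quad\text{for $k=1,2$ and all smooth }\psi .
\end{equation}
Fix such a $t$. Then $\partial_tA_k\in L^2$ and $F_k\in L^\infty$, while $D_{A_k}a\in L^1$ by \eqref{diff}. Lemma \ref{approx} therefore shows that \eqref{slice} also holds for $\psi=a(t)$. Subtracting the two equations and using \eqref{diff}, we obtain
\begin{align*}
(\partial_ta,a)&=-(F_2,D_{A_2}a)+(F_1,D_{A_1}a)\\
&=-(F_2,\,F_2-F_1+a\wedge a)+(F_1,\,F_2-F_1-a\wedge a),
\end{align*}
which is \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{id} and \eqref{wedge}, inequality \eqref{key} holds almost everywhere. By \eqref{small}, there is $\tau\in(0,T)$ such that $\|F_k(t)\|_\infty\leq1/(8t)$ for $0<t\leq\tau$ and $k=1,2$. Thus $y'\leq y/t$ almost everywhere on $(0,\tau]$, so $y(t)/t$ is nonincreasing there.

Since $a(0)=0$, the Cauchy-Schwarz inequality and \eqref{W1} give
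\[
\frac{y(t)}{t}=\frac1t\,\Big\|\int_0^t\partial_ta(s)\,ds\Big\|_2^2\leq\int_0^t\|\partial_ta(s)\|_2^2\,ds\longrightarrow0\quad\text{as }t\to0 .
\]
Hence $y=0$ on $[0,\tau]$. On each interval $[\tau,T']$ with $T'<T$, the coefficient in \eqref{key} is bounded, and Gronwall's inequality gives $y=0$ there too.
\end{proof}

\section{Uniqueness of Struwe's solutions in dimension four}

From now on $n=4$. It remains to check that a weak solution satisfying (R) meets the hypotheses of Theorem \ref{criterion}.

\begin{lem}\label{smooth}
Let $A$ be a weak solution on $[0,T)$ satisfying {\rm(R)}. Then $|F_A|^2$ is smooth on $M\times(0,T)$ and satisfies \eqref{bochner}.
\end{lem}

\begin{proof}
Take $U\times I$ as in (R), with $U$ a chart on which $E$ is trivial, and fix $t\in I$. Write $D_A=d+B$ and $D_{\hat A}=d+\hat B$. Then (R) says that $dS=SB-\hat BS$.

Here $\hat B$ is smooth, $S\in W^{1,2}\cap L^\infty$, $B\in L^2_{loc}$ and $dB=F_A-B\wedge B\in L^1_{loc}$. Mollifying $B$ shows that the product rule $d(SB)=dS\wedge B+S\,dB$ is valid. Applying $d$ to the equation for $dS$, and then substituting that equation, we get
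\begin{align*}
0&=dS\wedge B+S\,dB-(d\hat B)S+\hat B\wedge dS\\
&=S(dB+B\wedge B)-(d\hat B+\hat B\wedge\hat B)S=SF_A-F_{\hat A}S .
\end{align*}
Since $S$ is orthogonal, $|F_A|^2=|F_{\hat A}|^2$ almost everywhere in $U$, for each $t\in I$. The right side is smooth on $U\times I$ and satisfies \eqref{bochner}.
\end{proof}

\begin{lem}\label{decay}
Let $A$ be a weak solution on $[0,T)$ satisfying {\rm(R)}. Then
\[
\lim_{t\to0}\,t\,\|F_{A(t)}\|_\infty=0 .
\]
\end{lem}

\begin{proof}
Let $u=|F_A|^2$. By \eqref{W2}, $u(t)\to u(0)$ in $L^1$ as $t\to0$. For $0<s\leq1$, write
\[
u(t)=\min\{u(0),1/s\}+\big(u(0)-1/s\big)_++\big(u(t)-u(0)\big).
\]
Apply the first bound in \eqref{heat} to the first term, and the second bound to the other two. This gives
\[
s^2\norm{P_s(u(t))}_\infty\leq s+C_1\norm{(u(0)-1/s)_+}_1+C_1\norm{u(t)-u(0)}_1,
\]
and the right side tends to zero as $(s,t)\to(0,0)$. Given $\eta\in(0,1]$, we can therefore choose $0<\tau<\min\{1,T\}$ such that
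\begin{equation}\label{choice}
4e^{2C_0}s^2\norm{P_s(u(t))}_\infty<\eta^2\quad\text{for all }s,t\in(0,\tau].
\end{equation}

Let $0<\delta<\tau$. By Lemma \ref{smooth}, the function
\[
m(t)=(t-\delta)\,\|F_{A(t)}\|_\infty
\]
is continuous on $[\delta,\tau]$, and $m(\delta)=0$. We claim that $m<\eta$ on $[\delta,\tau]$. If not, let $\delta+2s\leq\tau$ be the first time at which $m=\eta$. On $M\times[\delta+s,\delta+2s]$ we then have $|F_A|\leq\eta/s\leq1/s$. Since also $1\leq1/s$, inequality \eqref{bochner} gives $(\partial_t-\Delta)u\leq(2C_0/s)\,u$ on this set. By \eqref{mp} and \eqref{choice},
\[
\eta^2=4s^2\norm{u(\delta+2s)}_\infty\leq4e^{2C_0}s^2\norm{P_s(u(\delta+s))}_\infty<\eta^2 .
\]
This contradiction proves the claim.

Since $\tau$ does not depend on $\delta$, we may let $\delta\to0$ and obtain $t\|F_{A(t)}\|_\infty\leq\eta$ for all $t\in(0,\tau]$. As $\eta$ was arbitrary, the lemma follows.
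\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_1$, $A_2$ be weak solutions on $[0,T)$ that have initial value $A_0$ and satisfy (R). By Lemma \ref{smooth}, their curvatures are bounded on compact subsets of $M\times(0,T)$. By Lemma \ref{decay}, they satisfy \eqref{small}. Theorem \ref{criterion} gives $A_1=A_2$.

Now let $A_1$, $A_2$ be two of Struwe's solutions with initial value $A_0$ and maximal existence times $T_1\leq T_2$. They satisfy (R), so they agree on $[0,T_1)$. If $T_1<T_2$, then $F_{A_1}=F_{A_2}$ is bounded on $M\times[T_1/2,T_1)$, which contradicts \eqref{conc} for $A_1$. Hence $T_1=T_2$.
\end{proof}

\begin{rem}
Property (R) was used only in Lemma \ref{smooth}. It is part of Struwe's theorem, and the proof in \cite{CH} also starts from it (see Lemma 4.1 there). We make no claim about solutions of \eqref{W1}--\eqref{W3} that satisfy neither (R) nor the hypotheses of Theorem \ref{criterion}. The assumption $A_0\in W^{1,2}(M)$ is needed only for existence.
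\end{rem}

\begin{rem}
For $n\geq5$, the same proof gives uniqueness among weak solutions that satisfy (R) and for which $F_{A(t)}\to F_{A_0}$ in $L^{n/2}$ as $t\to0$. In Lemma \ref{decay} one replaces $L^1$ by $L^{n/4}$ and uses the bound $\|P_sf\|_\infty\leq Cs^{-2}\|f\|_{n/4}$, which follows from \eqref{heat} by interpolation.
\end{rem}

\end{document}
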